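\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Plog}{\mathcal P_{\log}}
\newcommand{\E}{\mathcal E}
\newcommand{\Hp}{\mathcal H_p}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\title[Universally starlike and Pick functions: a short proof]
{Universally starlike and Pick functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Plog$ be the class of non-zero Pick functions $\varphi$ for which
$\varphi'/\varphi$ is again a Pick function. Bakan, Ruscheweyh and Salinas
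showed that, apart from an explicit family of powers, each
$\varphi\in\Plog$ lies in a Hardy space $\Hp$ of the upper half-plane with
$p>1$. From this they derived descriptions of $\Plog$ and of the
universally starlike functions by boundary values.

We give short proofs of these theorems. The Hardy space estimate follows by
integrating one Cauchy--Riemann equation over a strip. We also show that the
range of exponents found by those authors is exact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Universally starlike functions}

Put $\Lambda:=\CC\setminus[1,+\infty)$. A function $\Psi$, holomorphic in
$\Lambda$ with $\Psi(0)=0$ and $\Psi'(0)=1$, is \emph{universally starlike}
if, on each disk or half-plane $\Omega$ with $0\in\Omega\subset\Lambda$, it
is injective and has an image which is starlike with respect to $0$.
Ruscheweyh, Salinas and Sugawa \cite{RSS} represented these functions in 2009
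by probability measures on $[0,1]$. Examples are found among the
polylogarithms \cite{BRS15} and the shifted hypergeometric functions
\cite{RSS,SW}.

In 2018 Bakan, Ruscheweyh and Salinas \cite[Th.~2.8]{BRS} characterized the
universally starlike functions by their boundary values on the slit. Their
key step is a Hardy space theorem for a class of Pick functions
\cite[Th.~2.4, Th.~2.6]{BRS}. The purpose of this note is to give a simpler
proof of that theorem and of the characterization, both in full generality.

No result of \cite{BRS} or \cite{RSS} is assumed. We rely on the four
classical facts labelled (A)--(D) below. The first concerns the unit disk
$\D$ (see \cite[Th.~2.10]{Du}).

\begin{itemize}
\item[(A)] Let $g$ be holomorphic in $\D$ with $g(0)=0\ne g'(0)$. Then $g$ is
injective with starlike image if and only if it has no other zero and
$\RE\,(\zeta g'(\zeta)/g(\zeta))>0$ for $0<|\zeta|<1$.
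\end{itemize}

\subsection{Pick functions}

The class $\PP$ of Pick functions consists of the holomorphic functions
$\varphi$ in $\HH:=\{z\mid\IM z>0\}$ with $\IM\varphi\ge0$. They are always
continued to the lower half-plane by
$\varphi(\bar z)=\overline{\varphi(z)}$. We need one case of Nevanlinna's
representation (see \cite[Ch.~II]{Do}).

\begin{itemize}
\item[(B)] A Pick function which is holomorphic in $\CC\setminus[0,1]$ has
the form $\alpha z+b+\int_{[0,1]}(t-z)^{-1}d\mu(t)$, where $\alpha\ge0$,
$b\in\R$ and $\mu$ is a finite non-negative measure.
\end{itemize}

A function $\varphi\in\PP\setminus\{0\}$ has no zeros in $\HH$. Throughout,
we write $z=x+iy$ and
\[
\log\varphi(z)=U(x,y)+iV(x,y),\qquad 0\le V\le\pi,\quad z\in\HH.
\]

\subsection{Boundary values of Pick functions}

For $0<p<\infty$ let $\Hp$ be the space of holomorphic functions $\varphi$ in
$\HH$ with $\sup_{y>0}\int_\R|\varphi(x+iy)|^p\,dx<\infty$. Non-tangential
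limits are denoted by $\varphi(x+i0)$. The remaining two facts go back to
Fatou and to F.~and M.~Riesz (see \cite[Ch.~II]{Do}, \cite[Ch.~I--III]{Ga}).

\begin{itemize}
\item[(C)] The formula
\begin{equation}\label{exp}
\log\varphi(z)=\beta+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\rho(t)\,dt,
\qquad z\in\HH,
\end{equation}
is a bijection between $\PP\setminus\{0\}$ and the pairs $(\beta,\rho)$,
where $\beta\in\R$ and $\rho:\R\to[0,1]$ is measurable and taken modulo null
sets. For almost all $x$ the limit $\varphi(x+i0)$ exists, is finite and
non-zero, and equals $|\varphi(x+i0)|\,e^{i\pi\rho(x)}$.

\item[(D)] For $1<p<\infty$ the space $\Hp$ consists exactly of the functions
\[
Cv(z):=\frac1\pi\int_\R\frac{v(t)\,dt}{t-z}
\]
with real-valued $v\in L_p(\R)$. Almost everywhere,
$Cv(x+i0)=\widetilde v(x)+iv(x)$, where
$\widetilde v(x):=\frac1\pi\,\mathrm{p.v.}\!\int_\R v(t)(t-x)^{-1}dt$
belongs to $L_p(\R)$.
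\end{itemize}

The imaginary part of \eqref{exp} is Poisson's formula for the bounded
harmonic function $V$:
\begin{equation}\label{poisson}
V(x,y)=\int_\R\frac{\rho(x+sy)}{1+s^2}\,ds .
\end{equation}

\subsection{\texorpdfstring{Special subclasses of $\PP$}
{Special subclasses of P}}

Following \cite{BRS}, we consider
\begin{align*}
\Plog&:=\{\varphi\in\PP\setminus\{0\}\mid \varphi'/\varphi\in\PP\},\\
\E&:=\{e^{\beta+i\pi\gamma}(a-z)^{-\theta}\mid
a,\beta\in\R,\ \gamma,\theta\ge0,\ \gamma+\theta\le1\}.
\end{align*}
Here $z\in\HH$, the power is the principal one, and $\E$ is the exceptional
class of \cite{BRS}. By the Cauchy--Riemann equations,
\begin{equation}\label{CR}
\IM(\varphi'/\varphi)=V_x=-U_y .
\end{equation}
So a non-zero Pick function belongs to $\Plog$ precisely when $V_x\ge0$.

In \cite{BRS} the inclusion $\Plog\setminus\E\subset\bigcup_{p>1}\Hp$ is
obtained by estimating the exponential of a logarithmic potential on the real
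axis, where it is singular. This takes a generalized H\"older inequality,
local estimates joined by a covering argument, and a dyadic decomposition
near infinity. The proof below needs none of these. By \eqref{CR},
\begin{equation}\label{idea}
-\frac{\partial}{\partial y}|\varphi|^p=p\,|\varphi|^p\,V_x,
\qquad\text{while}\qquad
\int_\R V_x(x,y)\,dx\le\pi
\end{equation}
because $0\le V\le\pi$. Thus a pointwise bound for $|\varphi|$ in a strip
above the axis gives a bound for its integral over the axis. Since $V$ is
bounded, we can also do without the analysis of unbounded harmonic functions
in \cite[Th.~2.1, Th.~2.2]{BRS}, which we do not reprove.

The use of \eqref{idea} is a half-plane version of the idea behind Prawitz's
inequality for univalent functions \cite{Pr}. Our pointwise bound is an
analogue of Pommerenke's theorem \cite{Po} (see also \cite[Th.~B]{KS}), by
which the growth of a starlike function in $\D$ is governed by the largest
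jump of its boundary argument. Hardy classes of such functions were studied
by Eenigenburg and Keogh \cite{EK}. From \cite{BRS} we keep the plan for
passing from the Hardy space theorem to the boundary characterizations,
including the identity \eqref{sine}.

\section{Main Results}

\subsection{Notation}

A non-decreasing function $\nu:\R\to[0,1]$ and its Lebesgue--Stieltjes
measure share the same letter. The total mass and the largest atom of this
measure are
\[
m:=\nu(\R),\qquad J:=\max_{a\in\R}\nu(\{a\}),\qquad 0\le J\le m\le1 .
\]
The maximum exists because the measure is finite.

\subsection{\texorpdfstring{The class $\Plog$}{The class Plog}}

We begin with the representation given in \cite[Th.~2.6, item~1]{BRS}.

\begin{theorem}\label{rep}
A function $\varphi\in\PP\setminus\{0\}$ belongs to $\Plog$ if and only if
$\rho$ in \eqref{exp} agrees almost everywhere with a non-decreasing function
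$\nu:\R\to[0,1]$. In this case
\begin{equation}\label{log}
\log\varphi(z)=\beta+i\pi\nu(-\infty)
+\int_\R\log\frac{|t-i|}{t-z}\,d\nu(t),\qquad z\in\HH .
\end{equation}
Moreover, $U(x,0):=\lim_{y\downarrow0}U(x,y)\in(-\infty,+\infty]$ exists for
every $x$, equals $\log|\varphi(x+i0)|$ almost everywhere, and
\begin{equation}\label{U}
U(x,y)=\beta+\int_\R\log\frac{|t-i|}{|t-z|}\,d\nu(t),
\qquad x\in\R,\quad y\ge0 .
\end{equation}
\end{theorem}

For $\varphi\in\Plog$, $p>0$ and $y\ge0$ put
$I_p(y):=\int_\R e^{pU(x,y)}\,dx$. This is the integral of $|\varphi|^p$ over
the line $\IM z=y$. The next statement contains the key theorem
\cite[Th.~2.4]{BRS}, to which it adds the ``only if'' part of item~2.

\begin{theorem}\label{hardy}
Let $\varphi\in\Plog$ and $0<p<\infty$.

\smallskip
{\rm\textbf{1.}} The following are equivalent: $\varphi\notin\E$; the support
of $\nu$ has at least two points; $J<m$.

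\smallskip
{\rm\textbf{2.}} We have $\varphi\in\Hp$ if and only if $pJ<1<pm$. For
such $p$,
\begin{equation}\label{means}
I_p(y_2)<I_p(y_1)<I_p(0)<\infty,\qquad 0<y_1<y_2 .
\end{equation}
In particular, $\Plog\setminus\E=\Plog\cap\bigcup_{p>1}\Hp$.

\smallskip
{\rm\textbf{3.}} If $\varphi\notin\E$ and $pm>1$, then
$\int_\R e^{-pU(x,y)}(1+x^2)^{-1}dx=\infty$ for all $y\ge0$.
\end{theorem}

\subsection{\texorpdfstring{Characterization of $\IM\Plog$}
{Characterization of Im Plog}}

The imaginary parts of the boundary values are described as follows
\cite[Th.~2.7]{BRS}.

\begin{theorem}\label{im}
The map $v\mapsto Cv$ is a bijection onto $\Plog\setminus\E$ from the set of
non-negative, non-zero $v\in\bigcup_{p>1}L_p(\R)$ such that
\begin{equation}\label{det}
\begin{vmatrix}
\widetilde v(x_1)&\widetilde v(x_2)\\ v(x_1)&v(x_2)
\end{vmatrix}\ge0
\end{equation}
for almost all pairs $x_1<x_2$. The function $\varphi=Cv$ has boundary values
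$\widetilde v+iv$ almost everywhere, and
$\widetilde v\in\bigcup_{p>1}L_p(\R)$.
\end{theorem}

``Almost all pairs'' refers to planar measure. The proof shows that
\eqref{det} then holds for all $x_1<x_2$ outside one null subset of $\R$.

\subsection{Universally starlike functions}

In the final theorem, (a)$\Leftrightarrow$(c) is \cite[Cor.~2.3]{BRS} and
(a)$\Leftrightarrow$(d) is \cite[Th.~2.8]{BRS}. The equivalence
(a)$\Leftrightarrow$(b) is due to Ruscheweyh, Salinas and Sugawa \cite{RSS}.
It is quoted in \cite{BRS}, and is proved here only for completeness.

\begin{theorem}\label{star}
Let $\varphi$ be holomorphic in $\Lambda$ with $\varphi(0)=1$. The following
are equivalent.
\begin{itemize}
\item[(a)] $\Psi(z):=z\varphi(z)$ is universally starlike.
\item[(b)] $\varphi(z)=\exp\int_{[0,1]}\log\frac1{1-tz}\,d\mu(t)$ for a
probability measure $\mu$ on $[0,1]$.
\item[(c)] $\varphi\in\Plog$.
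\item[(d)] Either $\varphi(z)=a^\theta(a-z)^{-\theta}$ with $a\ge1$ and
$0\le\theta\le1$, or $\varphi=Cv$ for a non-negative
$v\in\bigcup_{p>1}L_p(\R)$ which vanishes on $(-\infty,1)$, has
$\int_1^\infty v(t)\,t^{-1}dt=\pi$, and satisfies \eqref{det} for almost all
pairs $1<x_1<x_2$.
\end{itemize}
In the second case of {\rm(d)}, $\varphi\in\bigcup_{p>1}\Hp$.
\end{theorem}

For $v$ as in (d), the function $Cv$ is automatically holomorphic in
$\Lambda$ and equal to $1$ at the origin. So every such $v$ produces a
universally starlike function.

\begin{corollary}\label{cor}
If $\varphi\in\Plog$ is non-constant and holomorphic in $\Lambda$, then
$\varphi(0)>0$ and $z\varphi(z)/\varphi(0)$ is universally starlike.
\end{corollary}

\section{Preliminary Results}

\subsection{Auxiliary lemma}

The numbers $m$ and $J$ enter the Hardy space estimate through two
applications of dominated convergence.

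\begin{lemma}\label{limits}
Let $\nu:\R\to[0,1]$ be non-decreasing and let $U$ be given by \eqref{U}.
\begin{itemize}
\item[(1)] For fixed $y>0$, $U(x,y)/\log|x|\to-m$ as $|x|\to\infty$.
\item[(2)] For each $\tau>J$ there is $\delta>0$ such that
$-U_y(x,y)\le\tau/y$ for all $x\in\R$ and $0<y\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $|t-i|\ge1$ and $|t-z|\ge y$, the triangle inequality gives
\[
\frac1{1+|z-i|}\le\frac{|t-i|}{|t-z|}\le1+\frac{|z-i|}{y},\qquad t\in\R .
\]
Hence the integrand of \eqref{U}, divided by $\log|x|$, is bounded for
$t\in\R$, $|x|\ge2$. For each $t$ this quotient tends to $-1$.

(2) Differentiating \eqref{U}, we get
\begin{equation}\label{Uy}
-y\,U_y(x,y)=\int_\R\frac{y^2}{(t-x)^2+y^2}\,d\nu(t).
\end{equation}
If the claim fails, this integral exceeds $\tau$ along a sequence
$(x_n,y_n)$ with $y_n\to0$ and $x_n\to a\in[-\infty,+\infty]$. But the
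integrands are at most $1$ and tend to $0$ for $t\ne a$. So the upper limit
of the integrals is at most $J$, a contradiction.
\end{proof}

\subsection{Disks and half-planes in the slit domain}

The following restatement of (A) is used only for
(a)$\Leftrightarrow$(b) in Theorem~\ref{star}. Put
$r(c):=\max\{|c|,|1-c|\}$ for $c\in\CC$.

\begin{lemma}\label{disks}
Let $\Psi$ be holomorphic in $\Lambda$ with $\Psi(0)=0$, $\Psi'(0)=1$. It is
universally starlike if and only if it has no other zero and the function
$G(w):=z^2\Psi'(z)/\Psi(z)$, where $z=1/w$ and $w\in\CC\setminus[0,1]$,
satisfies
\begin{equation}\label{G}
\RE\big((w-c)G(w)\big)>0\qquad\text{whenever }\ |w-c|>r(c).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $w=1/z$, the domain $\Lambda$ is the complement of $[0,1]$ in
the Riemann sphere. The disks and half-planes $\Omega$ with
$0\in\Omega\subset\Lambda$ become the sets $\{|w-c|>r\}\cup\{\infty\}$ with
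$r\ge r(c)$. They cover $\Lambda$, since a large circle separates $[0,1]$
from any other point. The function $\zeta=r/(w-c)$ maps such a set onto $\D$,
sends $z=0$ to $\zeta=0$, and satisfies
$\zeta\,\frac{d}{d\zeta}=(w-c)z^2\frac{d}{dz}$. Now apply (A).
\end{proof}

\section{Proofs of the main assertions}

\subsection{Proof of Theorem~\ref{rep}}

If $\rho$ is non-decreasing, then $V_x\ge0$ by \eqref{poisson}. If $V_x\ge0$,
then $\pi\rho(x)=\lim_{y\downarrow0}V(x,y)$ is non-decreasing on a set of
full measure, and so it agrees there with a non-decreasing function on $\R$.
In view of \eqref{CR}, this is the first assertion.

For fixed $z\in\HH$, the function $L(t):=\log\frac{|t-i|}{t-z}$ satisfies
\[
L(-\infty)=i\pi,\qquad L(+\infty)=0,\qquad
-L'(t)=\frac1{t-z}-\frac t{1+t^2}.
\]
Integration by parts therefore turns \eqref{exp} into \eqref{log}. Its real
part is \eqref{U} for $y>0$, and the case $y=0$ follows by monotone
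convergence. \qed

\subsection{Proof of Theorem~\ref{hardy}}

\subsubsection{Proof of item 1}

We have $J=m$ exactly when the measure $\nu$ is a mass $\theta\ge0$ at a
single point $a$. By \eqref{log}, with $\gamma=\nu(-\infty)$, and by the
uniqueness in (C), these $\nu$ correspond exactly to the members of $\E$.

\subsubsection{Proof of item 2: sufficiency}

Let $pJ<1<pm$. Fix $\tau$ with $J<\tau<1/p$ and take $\delta$ from
Lemma~\ref{limits}(2). By Lemma~\ref{limits}(1), the continuous function
$e^{pU(x,\delta)}$ is $O(|x|^{-q})$ at infinity for some $q>1$. Hence
$I_p(\delta)$ and $K:=\sup_x e^{pU(x,\delta)}$ are finite. Integrating
$-U_y\le\tau/y$ from $y$ to $\delta$ gives
\[
e^{pU(x,y)}\le K\,(\delta/y)^{p\tau},\qquad x\in\R,\quad 0<y\le\delta .
\]
Now integrate the identity in \eqref{idea} over the strip $0<y<\delta$. As
$V_x\ge0$, Tonelli's theorem applies, and
\[
I_p(0)-I_p(\delta)
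=p\int_0^\delta\!\!\int_\R e^{pU}\,V_x\,dx\,dy
\le \pi pK\int_0^\delta\Big(\frac\delta y\Big)^{p\tau}dy
=\frac{\pi pK\delta}{1-p\tau}<\infty .
\]
Since $m>0$, formula \eqref{Uy} shows that $U$ is strictly decreasing in $y$.
This gives \eqref{means}, and so $\varphi\in\Hp$.

\subsubsection{Proof of item 2: necessity}

If $\varphi\in\Hp$, then $I_p(0)<\infty$ by monotone convergence. Choose $a$
with $\nu(\{a\})=J$. In \eqref{U} use $|t-i|\ge1$ for $t=a$, and
$|t-x|\le|t-i|\,|x-i|$ for $t\ne a$. The result is
\[
e^{U(x,0)}\ge e^\beta\,|x-a|^{-J}\,|x-i|^{J-m},\qquad x\ne a .
\]
The $p$-th power of the right-hand side is integrable only if $pJ<1<pm$.

Such exponents $p$ exist precisely when $J<m$, and they all exceed $1$
because $m\le1$. With item~1, this proves the last statement of item~2.

\subsubsection{Proof of item 3}

Since $J<m$ and $pm>1$, there is $q\le p$ with $qJ<1<qm$. By the
Cauchy--Schwarz inequality,
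\[
\infty=\Big(\int_\R\frac{dx}{\sqrt{1+x^2}}\Big)^2
\le I_q(y)\int_\R\frac{e^{-qU(x,y)}}{1+x^2}\,dx .
\]
Here $I_q(y)<\infty$ by item~2, and $e^{-qU}\le1+e^{-pU}$. The assertion
follows. \qed

\subsection{Proof of Theorem~\ref{im}}

Injectivity and the statements about boundary values are contained in (D).
Let $v\in L_p(\R)$, $1<p<\infty$, be non-negative and non-zero. Then
$\varphi=Cv$ lies in $\PP\setminus\{0\}$. By (C) and (D), for $x_1,x_2$
outside a null set the determinant in \eqref{det} equals
\begin{equation}\label{sine}
|\varphi(x_1+i0)|\,|\varphi(x_2+i0)|\,
\sin\pi\big(\rho(x_2)-\rho(x_1)\big),
\end{equation}
and the first two factors are positive.

\subsubsection{Necessity}

Let $\varphi\in\Plog\setminus\E$. By Theorem~\ref{hardy} and (D),
$\varphi=Cv$ with $v\in L_p(\R)$ for some $p>1$. The function
$v=\IM\varphi(\cdot+i0)$ is non-negative, and it is non-zero because
$\varphi$ is. By Theorem~\ref{rep} we may take $\rho=\nu$, which makes
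\eqref{sine} non-negative for $x_1<x_2$.

\subsubsection{Sufficiency}

Let $v$ be as in the theorem and $\varphi=Cv$. By \eqref{sine}, for almost
all pairs $x_1<x_2$,
\begin{equation}\label{alt}
\text{either}\quad\rho(x_1)\le\rho(x_2)\qquad\text{or}\qquad
\rho(x_1)=1,\ \ \rho(x_2)=0 .
\end{equation}
We must exclude the second case. As $v\ne0$, the set $\{0<\rho<1\}$ has
positive measure. By Fubini's theorem it contains a point $x_0$ such that,
for almost every $x$, \eqref{alt} holds for the pair formed by $x$ and $x_0$.
Thus $\rho\le\rho(x_0)<1$ almost everywhere to the left of $x_0$, and
$\rho\ge\rho(x_0)>0$ almost everywhere to the right. Every pair $x_1<x_2$ has
$x_1<x_0$ or $x_2>x_0$, so the second case occurs only on a null set.

Consequently, for almost every $h>0$ we have $\rho(\cdot+h)\ge\rho$ almost
everywhere, and then $V(x+h,y)\ge V(x,y)$ by \eqref{poisson}. Hence
$V_x\ge0$, that is, $\varphi\in\Plog$. Since $\varphi\in\bigcup_{p>1}\Hp$,
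Theorem~\ref{hardy} gives $\varphi\notin\E$. \qed

\subsection{Proofs of Theorem~\ref{star} and Corollary~\ref{cor}}

Because $\varphi(0)=1$, the formula in (b) is equivalent to each of the
identities
\begin{equation}\label{b}
\frac{\varphi'(z)}{\varphi(z)}=\int_{[0,1]}\frac{t\,d\mu(t)}{1-tz},
\qquad\qquad
G(w)=\int_{[0,1]}\frac{d\mu(t)}{w-t},
\end{equation}
where $G(1/z)=z+z^2\varphi'(z)/\varphi(z)$ is the function of
Lemma~\ref{disks}.

\subsubsection{Equivalence of {\rm(a)} and {\rm(b)}}

Assume (b), so that $\varphi$ has no zeros. If $|w-c|>r(c)$ and $0\le t\le1$,
then $u:=(t-c)/(w-c)$ lies in $\D$. Hence $(w-c)/(w-t)=1/(1-u)$ has positive
real part. Integration against $\mu$ gives \eqref{G}, and (a) follows.

Assume (a), and let $\pm\IM w>0$. For large $R$ the point $c=\frac12\mp iR$
satisfies $|w-c|>r(c)$. Dividing \eqref{G} by $R$ and letting $R\to\infty$,
we obtain $\mp\IM G(w)\ge0$. So $G$ is real on $\R\setminus[0,1]$, and $-G$
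is a Pick function to which (B) applies. Since $wG(w)\to1$ as $w\to\infty$,
we must have $\alpha=b=0$ and $\mu([0,1])=1$. This is \eqref{b}.

\subsubsection{Equivalence of {\rm(b)} and {\rm(c)}}

For $z\in\HH$ and $0\le t\le1$ we have $0\le\arg\frac1{1-tz}<\pi$ and
$\IM\frac t{1-tz}\ge0$. So (b) implies (c).

Assume (c). On $(-\infty,1)$ the function $\varphi$ is real, and by
\eqref{CR},
\begin{equation}\label{nozero}
|\varphi(x)|\ge|\varphi(x+i)|>0,\qquad x<1 .
\end{equation}
As $\varphi(0)=1$, it is positive there, whence
\begin{equation}\label{nu0}
\nu(x)=0,\qquad x<1 .
\end{equation}
Differentiating \eqref{log} now gives
$\varphi'(z)/\varphi(z)=\int_{[1,\infty)}(s-z)^{-1}d\nu(s)$. This is
\eqref{b}, with $\mu$ the image of the measure $\nu$ under $s\mapsto1/s$ plus
a mass $1-m$ at the origin.

\subsubsection{Equivalence of {\rm(c)} and {\rm(d)}}

Assume (c). If $\varphi\in\E$, then \eqref{nu0}, \eqref{log} and
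$\varphi(0)=1$ give the first case of (d). Otherwise
$\varphi=Cv\in\bigcup_{p>1}\Hp$ with $v$ as in Theorem~\ref{im}. Here
$v=\IM\varphi=0$ on $(-\infty,1)$, and $\varphi(0)=1$ reads
$\int_1^\infty v(t)\,t^{-1}dt=\pi$.

Assume (d). In the first case $\varphi\in\E\subset\Plog$. In the second case,
$v(x_1)=0$ and $\widetilde v(x_1)>0$ for $x_1<1$, so \eqref{det} holds for
almost all pairs with $x_1<1$ as well. Theorem~\ref{im} gives
$\varphi\in\Plog$, and (D) gives $\varphi\in\bigcup_{p>1}\Hp$. \qed

\subsubsection{Proof of Corollary~\ref{cor}}

Inequality \eqref{nozero} does not use the normalization, so $\varphi$ has
constant sign on $(-\infty,1)$. If it were negative, then $\nu=1$ there and
hence on all of $\R$, and $\varphi$ would be constant by \eqref{log}. Thus
$\varphi(0)>0$, and Theorem~\ref{star} applies to $\varphi/\varphi(0)$. \qed

\end{document}
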